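\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\DeclareFontEncoding{OT2}{}{}
\DeclareTextFontCommand{\textcyr}{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont}
\newcommand{\Sha}{\textup{\textcyr{Sh}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\def\A{\mathbf{A}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\HH{\mathbf{H}}
\def\Gm{\mathbf{G}_m}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}}
\def\rk{\mathrm{rk}\,}
\def\vol{\mathrm{vol}}
\def\loc{\mathrm{loc}}
\def\Reg{\mathrm{Reg}}
\def\tors{_{\mathrm{tors}}}
\def\lin{^{\mathrm{lin}}}
\def\ab{^{\mathrm{ab}}}
\def\uu{^{\mathrm{u}}}
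\def\sss{^{\mathrm{ss}}}
\def\ssc{^{\mathrm{sc}}}
\def\ov{\overline}
\def\wh{\widehat}

\title[Tamagawa number of a connected group]{A formula for the Tamagawa number\\ of a connected algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1980, Bloch conjectured that the formula $\tau(G)=\#\Pic(G)\tors/\#\Sha(G)$ holds for every connected algebraic group $G$ over a number field whose rational points are discrete in its adelic points. We prove that, for each such group, this conjecture is equivalent to the Birch and Swinnerton-Dyer conjecture for the largest abelian variety quotient of $G$. This extends a theorem of Bloch on extensions by split tori to groups which are neither linear nor commutative. We also determine how $\tau(G)$ changes under inner twisting: unlike in the linear case, it is not invariant.

\medskip
\noindent\textsc{R\'esum\'e.}
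Pour tout groupe alg\'ebrique connexe $G$ sur un corps de nombres, dont les points rationnels sont discrets dans les points ad\'eliques, on montre que la conjecture de Bloch sur le nombre de Tamagawa de $G$ \'equivaut \`a la conjecture de Birch et Swinnerton-Dyer pour la plus grande vari\'et\'e ab\'elienne quotient de $G$. On calcule aussi la variation de ce nombre par torsion int\'erieure.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The aim of this article is to compute the Tamagawa number of a connected algebraic group over a number field, without assuming the group to be linear or commutative. The formula obtained shows that the conjecture made by Bloch \cite{Blo} for such groups has exactly the same strength as the conjecture of Birch and Swinnerton-Dyer.

Let us fix some notation. Throughout, $k$ is a number field, $\A$ is its ring of ad\`eles, and $G$ is a connected algebraic $k$-group. We write $\wh G$ for the Galois module of characters of $G$ over $\ov k$, and $\wh G(k)$ for the group of characters defined over $k$. We put
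$$\Sha(G):=\Ker\Big(H^1(k,G)\to\prod_v H^1(k_v,G)\Big),$$
which is a pointed set. Chevalley's theorem provides an exact sequence
$$1\to G\lin\to G\to G\ab\to 1,$$
where $G\lin$ is linear and connected and $A:=G\ab$ is an abelian variety. We denote by $G\uu$ the unipotent radical of $G\lin$, by $G\sss$ the derived group of $G\lin/G\uu$, by $G\ssc$ the simply connected cover of $G\sss$, and by $A^*$ the dual of $A$.

We say that $G$ is \emph{admissible} if $G(k)$ is discrete in $G(\A)$. Linear groups are admissible, and every connected group is the quotient of an admissible one by a split torus. The $L$-function of $G$ is the product
$$L(G,s):=L(\wh{G\lin},s)\,L(A,s)$$
of an Artin $L$-function and a Hasse--Weil $L$-function. Its local factors serve as convergence factors for a measure $\mu_G$ on $G(\A)$. If $G$ is admissible, one obtains a volume $v(G):=\vol(G(\A)^1/G(k))$, whose definition involves no conjecture (see section \ref{s measure}). When $L(A,s)$ continues meromorphically to $s=1$, with leading coefficient $L^*(A,1)$, the \emph{Tamagawa number} of $G$ is
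$$\tau(G):=v(G)/L^*(A,1).$$

\begin{conj}[Bloch \cite{Blo}]
Let $G$ be an admissible connected $k$-group. Then $L(G,s)$ continues meromorphically to $s=1$, where its order is $-\rk\wh G(k)$, the set $\Sha(G)$ is finite, and
$$\tau(G)=\frac{\#\Pic(G)\tors}{\#\Sha(G)}.$$
\end{conj}

We have made the assertion on the order precise. Bloch predicts that this order is at most $0$, and that it is $0$ exactly when $G(\A)/G(k)$ has finite volume.

Let $\Reg(A)$ be the absolute value of the determinant of the N\'eron--Tate pairing between $A(k)$ and $A^*(k)$ modulo torsion, and put
$$P(A):=\frac{\mu_A(A(\A))\,\Reg(A)}{\#A(k)\tors\;\#A^*(k)\tors}.$$
The \emph{Birch and Swinnerton-Dyer conjecture} for $A$ (see \cite{Tat}) states that $L(A,s)$ continues to $s=1$, where its order is $\rk A(k)$, that $\Sha(A)$ is finite, and that $L^*(A,1)=P(A)\,\#\Sha(A)$. Here is the main result.

\begin{thm}
Let $G$ be an admissible connected algebraic group over a number field, and let $A=G\ab$.
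\begin{itemize}
\item The volume $v(G)$ and the group $\Pic(G)\tors$ are finite. The set $\Sha(G)$ is finite if and only if $\Sha(A)$ is finite, and in that case
$$v(G)=\frac{\#\Pic(G)\tors}{\#\Sha(G)}\cdot P(A)\,\#\Sha(A).$$
\item Bloch's conjecture holds for $G$ if and only if the Birch and Swinnerton-Dyer conjecture holds for $A$.
\end{itemize}
\end{thm}

This equivalence is unconditional. We do not prove any new case of the Birch and Swinnerton-Dyer conjecture. Thus Bloch's conjecture itself is obtained for exactly those groups whose abelian quotient satisfies that conjecture, with no restriction on the linear part (see corollary \ref{cor known}).

The theorem follows a long series of results on Tamagawa numbers. For tori, the formula is due to Ono \cite{Ono}. Sansuc \cite{San} reduced the case of connected linear groups to Weil's conjecture that $\tau(G)=1$ for $G$ semisimple and simply connected. After work of Weil, Langlands and Lai, the proof of the latter was completed by Kottwitz \cite{Kot} and Chernousov \cite{Che}. For non-linear groups, Bloch \cite{Blo} attached to an abelian variety $A$ an extension of $A$ by a split torus, and proved that his conjecture for this extension is equivalent to the Birch and Swinnerton-Dyer conjecture for $A$. The commutative side of the subject then developed into the conjectures of Bloch and Kato \cite{BK} and of Fontaine and Perrin-Riou \cite{FPR} on motives; Huber and Kings \cite{HK} compare the two points of view for tori. Over global function fields, Geisser and Suzuki \cite{GS} treat $1$-motives, and Rosengarten \cite{Rsg} treats linear groups which are commutative or pseudo-reductive.

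We know of no earlier treatment of groups which are neither linear nor commutative. Our proof follows the scheme of d\'evissage of Ono, Sansuc and Oesterl\'e \cite{Oes}, and two steps differ from the linear case. First, an anisotropic subtorus cannot in general be split off up to isogeny, and we remove it by means of the duality theorems of Harari and Szamuely \cite{HSz}. Secondly, real approximation fails for abelian varieties. As a result, dividing by a simply connected subgroup may change both the volume and the Tate--Shafarevich set. This phenomenon at the real places was observed by Borovoi, Colliot-Th\'el\`ene and Skorobogatov \cite{BCTS} in connection with the Hasse principle. We show that the two changes cancel.

We also obtain a formula comparing the Tamagawa numbers of inner forms (theorem \ref{theo inner}). It shows that their invariance under inner twisting, proved by Kottwitz for linear groups, does not extend to non-linear groups.

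\section{Preliminaries on Tamagawa measures and Picard groups}

\subsection{The measure attached to a connected group}
\label{s measure}

We endow $k_v$ with the Haar measure giving volume $1$ to $\mathcal O_v$ if $v$ is finite, with the Lebesgue measure if $v$ is real, and with twice the Lebesgue measure if $v$ is complex. Absolute values are normalized as the modules of these measures. For a free abelian group $B$ of finite rank, $\nu_B$ denotes the Haar measure on $\Hom(B,\R)$ for which $\Hom(B,\Z)$ has covolume $1$.

Let $\omega$ be a non-zero left invariant differential form of top degree on $G$. It defines a left Haar measure $|\omega|_v$ on each $G(k_v)$. Put $\ell_v:=L_v(G,1)$ for $v$ finite and $\ell_v:=1$ otherwise. For almost all $v$, Lang's theorem gives $\#G(\mathbf F_v)=\#G\lin(\mathbf F_v)\,\#A(\mathbf F_v)$, so that
$$\ell_v\,|\omega|_v(G(\mathcal O_v))=1+O\big((\#\mathbf F_v)^{-2}\big).$$
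The function $L(\wh{G\lin},s)$ has a pole of order $\rk\wh{G\lin}(k)$ at $s=1$. Let $\rho_G>0$ be its leading coefficient, and let $d_k$ be the discriminant of $k$. Then
$$\mu_G:=\rho_G^{-1}\,|d_k|^{-\dim G/2}\prod_v\ell_v\,|\omega|_v$$
is a left Haar measure on $G(\A)$, independent of $\omega$ by the product formula.

Consider the homomorphism
$$\theta_G:G(\A)\to\Hom(\wh G(k),\R),\qquad \theta_G(g)(\chi):=\log|\chi(g)|.$$
It is surjective, already at one archimedean place, because $G$ maps onto the split torus with character group $\wh G(k)$. Its kernel $G(\A)^1$ contains $G(k)$. This kernel is unimodular, since the modular function of $G(\A)$ is the absolute value of a character of $G$. We give $G(\A)^1$ the Haar measure $\mu^1_G$ such that $\mu_G/\mu_G^1=\nu_{\wh G(k)}$. For $G$ admissible, we put
$$v(G):=\mu_G^1\big(G(\A)^1/G(k)\big)\in\;]0,+\infty].$$

For a connected linear group $H$, the number $v(H)$ is the usual Tamagawa number $\tau(H)$. We shall use the following known facts.
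\begin{itemize}
\item $\tau(H)$ and $\Sha(H)$ are finite (\cite{Bor}, \cite{BS}).
\item $\tau(H)=1$ if $H$ is unipotent (\cite{Wei}), or semisimple and simply connected (\cite{Kot}, \cite{Che}).
\item $\tau(T)=\#H^1(k,\wh T)/\#\Sha(T)$ for a torus $T$ (\cite{Ono}). In particular $\tau(T)=1$ if $T$ is quasi-trivial.
\end{itemize}

\subsection{Application to an exact sequence}

In this section we consider an exact sequence of connected $k$-groups
\begin{equation}
\label{ses}
1\to H\to G\xrightarrow{\ \pi\ }G'\to 1,\qquad H\text{ linear}.
\end{equation}
We then have $G'{}\lin=G\lin/H$ and $G'{}\ab=G\ab$.

By Rosenlicht's lemma, an invertible function on a connected group is a constant multiple of a character. Sansuc's exact sequence for the $H$-torsor $G\to G'$ (see \cite{San}, proposition 6.10) therefore reads
\begin{equation}
\label{sansuc}
0\to\wh{G'}(k)\to\wh G(k)\to\wh H(k)\to\Pic(G')\to\Pic(G)\to\Pic(H).
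\end{equation}

\begin{lem}
\label{lem measure}
The map $\pi:G(\A)\to G'(\A)$ is open, with kernel $H(\A)$. Its image consists of the adelic points all of whose components lift to $G$. The measure $\mu_G/\mu_H$ is the restriction of $\mu_{G'}$ to this image.
\end{lem}

\begin{proof}
The maps $G(k_v)\to G'(k_v)$ are open since $\pi$ is smooth. As $H$ is connected, Lang's theorem and Hensel's lemma show that $G(\mathcal O_v)\to G'(\mathcal O_v)$ is surjective for almost all $v$. This proves the first two assertions.

Choose the invariant forms compatibly with the exact sequence of Lie algebras. Then $|\omega_G|_v/|\omega_H|_v=|\omega_{G'}|_v$ on $\pi G(k_v)$. Apply (\ref{sansuc}) over $\ov k$ to the linear parts. Since the Picard group of a connected linear group is finite, we get an isomorphism of Galois representations
$$\wh{G\lin}\otimes\Q\cong\big(\wh H\oplus\wh{G'{}\lin}\big)\otimes\Q.$$
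Hence the factors $\ell_v$ and $\rho$ are multiplicative in (\ref{ses}), and the last assertion follows.
\end{proof}

Define
$$i(\pi):=[\,G'(k)\cap\pi G(\A):\pi G(k)\,].$$
The coboundary map embeds the corresponding set of cosets into $\Sha(H)$, so $i(\pi)$ is finite.

\begin{prop}
\label{prop discrete}
If $G'$ is admissible, then so is $G$. The converse holds if $\wh H(k)=0$.
\end{prop}

\begin{proof}
The first assertion holds because $H(k)$ is discrete in $H(\A)$.

Suppose that $G$ is admissible and that $\wh H(k)=0$. Then $H(k)\backslash H(\A)$ has finite volume $\tau(H)$. Let $C$ be a compact neighbourhood of $1$ in $G(\A)$. Put $\Omega:=C\cap H(\A)$, and let $F$ be the finite set $G(k)\cap CCC^{-1}C^{-1}$.

Let $\gamma_1,\dots,\gamma_n\in G(k)$ have distinct images lying in $\pi(C)$. Write $\gamma_ah_a=c_a$ with $h_a\in H(\A)$ and $c_a\in C$, and let $Y_a$ be the image of $h_a\Omega$ in $H(k)\backslash H(\A)$. If $\delta h_aw=h_bw'$ with $\delta\in H(k)$ and $w,w'\in\Omega$, then
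$$\gamma_b\,\delta\,\gamma_a^{-1}=c_b\,w'\,w^{-1}c_a^{-1}\in F.$$
Taking $b=a$, we see that the fibres of $\Omega\to Y_a$ have at most $\#F$ elements, so that $\vol(Y_a)\geq\mu_H(\Omega)/\#F$. Applying $\pi$, we see that $Y_a$ meets $Y_b$ for at most $\#F$ indices $b$. Therefore
$$n\,\mu_H(\Omega)\leq(\#F)^2\,\tau(H).$$
Thus $\pi G(k)$ has finite intersection with the neighbourhood $\pi(C)$ of $1$, and it is discrete. Since $i(\pi)$ is finite, $G'(k)\cap\pi G(\A)$ is discrete. Since $\pi G(\A)$ is open, so is $G'(k)$.
\end{proof}

For linear groups, the next formula goes back to Ono (see \cite{Oes}, chapter III).

\begin{prop}
\label{prop volume}
Suppose that $\wh H(k)=0$, that $G'$ is admissible with $v(G')$ finite, and that $\pi G(\A)$ is normal in $G'(\A)$. Then the index
$$j(\pi):=[\,G'(\A):\pi G(\A)\,G'(k)\,]$$
is finite, and
$$v(G)=\tau(H)\,v(G')\,\frac{i(\pi)}{j(\pi)}.$$
\end{prop}

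\begin{proof}
By (\ref{sansuc}) we have $\wh G(k)=\wh{G'}(k)$. Hence $G(\A)^1$ is the inverse image of $G'(\A)^1$, and $U:=\pi(G(\A)^1)$ is open and normal in $G'(\A)^1$. By lemma \ref{lem measure}, we have $\mu_G^1/\mu_H=\mu^1_{G'}$ on $U$. The subgroup $\pi G(k)$ of $U$ is discrete, and conjugation by $G(k)$ preserves $\mu_H$ by the product formula. Integration along the fibres of $G(\A)^1/G(k)\to U/\pi G(k)$ thus gives
$$v(G)=\tau(H)\,\vol\big(U/\pi G(k)\big)=\tau(H)\,i(\pi)\,\vol\big(UG'(k)/G'(k)\big).$$
As $\theta_G$ is surjective, the index of $UG'(k)$ in $G'(\A)^1$ is $j(\pi)$. So $G'(\A)^1/G'(k)$ is the disjoint union of $j(\pi)$ translates of $UG'(k)/G'(k)$, which has positive volume. Both assertions follow.
\end{proof}

\subsection{Characterization of admissible groups}
\label{s admissible}

Let $G$ be a connected $k$-group, and put $A:=G\ab$ and $B:=\wh{G\lin}(k)$. Let $N$ be the kernel of the map from $G\lin$ to the split torus with character group $B$. Since $B$ is saturated in $\wh{G\lin}$, the group $N$ is connected. It is normal in $G$, and $\wh N(k)=0$. The quotient
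$$G_0:=G/N$$
is an extension of $A$ by a split torus, hence a semi-abelian variety. By the Barsotti--Weil formula, it corresponds to a homomorphism
$$c_G:B\to A^*(k).$$
Up to sign, $c_G$ is the map $B\to\Pic(A)$ of (\ref{sansuc}) for $H=G\lin$. In particular $\Ker(c_G)=\wh G(k)$.

We recall Bloch's description of the N\'eron--Tate pairing $\langle\ ,\ \rangle$.

\begin{theo}[Bloch, see \cite{Blo}, section 1]
\label{theo heights}
Let $S$ be an extension of $A$ by a split torus $T$ with character group $B$. For each place $v$, there is a unique continuous homomorphism $\lambda_v:S(k_v)\to\Hom(B,\R)$ such that $\lambda_v(t)(\chi)=\log|\chi(t)|_v$ for $t\in T(k_v)$. The sum $\lambda:=\sum_v\lambda_v$ is defined on $S(\A)$. If $s\in S(k)$ lifts $a\in A(k)$, then, up to a fixed sign,
$$\lambda(s)(\chi)=\langle a,c_S(\chi)\rangle.$$
\end{theo}

In this situation, Hilbert's theorem 90 shows that $S(k)/T(k)=A(k)$, and that $\lambda$ and the projection to $A$ define an isomorphism of topological groups
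\begin{equation}
\label{product}
S(\A)/T(\A)^1\xrightarrow{\ \cong\ }\Hom(B,\R)\times A(\A).
\end{equation}
We still write $\lambda$ for the induced map on $A(k)$. It takes values in the subspace
$$V:=\Hom(c_S(B),\R)\subset\Hom(B,\R).$$

\begin{prop}
\label{prop admissible}
A connected $k$-group $G$ is admissible if and only if $c_G$ has finite cokernel. In that case
\begin{equation}
\label{ranks}
\rk\wh{G\lin}(k)-\rk\wh G(k)=\rk A(k).
\end{equation}
\end{prop}

\begin{proof}
By proposition \ref{prop discrete}, we may replace $G$ by $S:=G_0$. The groups $T(\A)^1/T(k)$ and $A(\A)$ are compact, so by (\ref{product}) the map $\lambda:S(\A)/T(k)\to\Hom(B,\R)$ is proper. Hence $S$ is admissible if and only if $\lambda:A(k)\to V$ has finite kernel and discrete image.

This condition implies $\rk c_S(B)\geq\rk A(k)=\rk A^*(k)$, that is, the finiteness of the cokernel of $c_S$. The converse follows from the non-degeneracy of the N\'eron--Tate pairing. Equality (\ref{ranks}) holds because $\Ker(c_G)=\wh G(k)$.
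\end{proof}

By the Mordell--Weil theorem, $A$ therefore has an admissible extension $S$ by a split torus. For any $G$ with $G\ab=A$, the group $G\times_AS$ is then admissible by proposition \ref{prop discrete}. It is an extension of $G$ by a split torus, as announced in the introduction.

The following terminology will shorten the d\'evissage.

\begin{defi}
An admissible connected group $G$, with $G\ab=A$, \emph{satisfies} $(\mathrm F)$ if the three following conditions hold:
\begin{itemize}
\item $v(G)$ and $\Pic(G)\tors$ are finite;
\item $\Sha(G)$ is finite if and only if $\Sha(A)$ is finite;
\item if $\Sha(A)$ is finite, then $v(G)\,\#\Sha(G)=\#\Pic(G)\tors\,P(A)\,\#\Sha(A)$.
\end{itemize}
\end{defi}

\section{Tamagawa number of a semi-abelian variety}

\subsection{Case of a split torus}

This case is essentially the one treated by Bloch. We give the computation because we need to allow $c_S$ to have a kernel, and its image to contain torsion.

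\begin{lem}
\label{lem Sha split}
If $S$ is an extension of $A$ by a split torus $T$, then $\Sha(S)\to\Sha(A)$ is an isomorphism.
\end{lem}

\begin{proof}
For every field $K\supset k$, the sequence $0\to H^1(K,S)\to H^1(K,A)\to H^2(K,T)$ is exact. Moreover $H^2(k,T)$ injects into $\prod_vH^2(k_v,T)$ by the Brauer--Hasse--Noether theorem.
\end{proof}

\begin{prop}
\label{prop split}
Let $S$ be an admissible extension of $A$ by a split torus $T$. Then $\Pic(S)\tors$ is finite and $v(S)=\#\Pic(S)\tors\,P(A)$. Consequently $S$ satisfies $(\mathrm F)$.
\end{prop}

\begin{proof}
Put $B:=\wh T(k)$, $B_0:=\Ker(c_S)=\wh S(k)$ and $\ov B:=c_S(B)$. Let $t$ be the order of $\ov B\tors$, and let $n$ be the index of $\ov B/\ov B\tors$ in $A^*(k)/A^*(k)\tors$.

By (\ref{sansuc}), we have $\Pic(S)=\Pic(A)/\ov B$. The group $\Pic(A)/A^*(k)$ is torsion-free, and $A^*(k)/\ov B$ is finite by proposition \ref{prop admissible}. Hence
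\begin{equation}
\label{Pic split}
\#\Pic(S)\tors=\#\big(A^*(k)/\ov B\big)=n\,\#A^*(k)\tors/t.
\end{equation}

By lemma \ref{lem measure}, the isomorphism (\ref{product}) carries $\mu_S/\mu_T^1$ to $\nu_B\times\mu_A$. For $\chi\in B_0$, the homomorphisms $\lambda_v(\cdot)(\chi)$ and $\log|\chi(\cdot)|_v$ agree on $T(k_v)$. They agree on $S(k_v)$, since $A(k_v)$ is compact. So $\theta_S$ is $\lambda$ followed by restriction to $B_0$, and
$$S(\A)^1/T(\A)^1\cong V\times A(\A),$$
where $V$ carries the measure $\nu$ such that $\nu_B/\nu=\nu_{B_0}$. The image of $\Hom(B,\Z)$ in $\Hom(B_0,\Z)$ has index $t$, so the lattice $\Hom(\ov B,\Z)$ has covolume $1/t$ in $V$. By theorem \ref{theo heights}, the map $\lambda:A(k)\to V$ has kernel $A(k)\tors$, and its image is a lattice of covolume $n\,\Reg(A)/t$. Since $\tau(T)=1$, we get
$$v(S)=\vol\big((V\times A(\A))/A(k)\big)=\frac{\mu_A(A(\A))}{\#A(k)\tors}\cdot\frac{n\,\Reg(A)}{t}.$$
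We conclude by (\ref{Pic split}) and lemma \ref{lem Sha split}.
\end{proof}

\subsection{General case}

Let $S$ be a semi-abelian variety with abelian quotient $A$. Its dual is the $1$-motive
$$S^*:=[\,\wh{S\lin}\to A^*\,],$$
placed in degrees $-1$ and $0$. We write $\Sha^1(S^*)$ for the subgroup of everywhere locally trivial classes in $\HH^1(k,S^*)$. We use the following duality theorem.

\begin{theo}[Harari and Szamuely, see \cite{HSz}, theorems 0.1 and 0.2, proposition 2.9 and corollary 4.9]
\label{theo HSz}
There are pairings with values in $\Q/\Z$, functorial in $S$, with the following properties.
\begin{itemize}
\item The group $H^1(k_v,S)$ is dual to the profinite completion of $\HH^0(k_v,S^*)$ if $v$ is finite, and to the Tate modified group $\wh\HH^0(k_v,S^*)$ if $v$ is archimedean.
\item If $\Sha(A)$ is finite, then $\Sha(S)$ and $\Sha^1(S^*)$ are finite and dual to each other.
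\end{itemize}
\end{theo}

\begin{lem}
\label{lem Pic}
If $S$ is admissible, then $\HH^0(k,S^*)$ is finite and isomorphic to $\Pic(S)\tors$.
\end{lem}

\begin{proof}
Finiteness follows from proposition \ref{prop admissible} and the exact sequence
$$\wh{S\lin}(k)\xrightarrow{c_S}A^*(k)\to\HH^0(k,S^*)\to H^1(k,\wh{S\lin}).$$
By a theorem of Demarche (\cite{Dem}, th\'eor\`eme 4.12, with trivial stabilizer), there is an exact sequence
$$0\to\HH^0(k,S^*)\to\Pic(S)\to\mathrm{NS}(A_{\ov k}).$$
The last group is torsion-free, which proves the lemma.
\end{proof}

\begin{theo}
\label{theo semiab}
Every admissible semi-abelian variety $S$ satisfies $(\mathrm F)$.
\end{theo}

\begin{proof}
With the notation of section \ref{s admissible}, we have an exact sequence
$$0\to T\to S\xrightarrow{\ \pi\ }S_0\to0,$$
where $T$ is an anisotropic torus. The group $S_0$ is admissible by proposition \ref{prop discrete}, and it satisfies $(\mathrm F)$ by proposition \ref{prop split}. Proposition \ref{prop volume} and Ono's formula show that $j(\pi)$ and $v(S)$ are finite, with
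\begin{equation}
\label{vS}
v(S)=v(S_0)\cdot\frac{\#H^1(k,\wh T)}{\#\Sha(T)}\cdot\frac{i(\pi)}{j(\pi)}.
\end{equation}
The group $\Pic(S)\tors$ is finite by lemma \ref{lem Pic}. Let $K$ and $Q$ be the kernel and the cokernel of $\Sha(S)\to\Sha(S_0)$.

\smallskip
\emph{The kernel.}
Let $\partial$ denote the coboundary maps. The Poitou--Tate sequence of $T$ (see \cite{Mil}, section I.4) begins with
$$0\to\Sha(T)\to H^1(k,T)\xrightarrow{\loc}\bigoplus_vH^1(k_v,T)\to\Hom(H^1(k,\wh T),\Q/\Z).$$
Consider the subgroups $I''\subset I'\subset I$ of $\bigoplus_vH^1(k_v,T)$ defined by
$$I:=\bigoplus_v\partial S_0(k_v),\qquad I':=I\cap\loc\,H^1(k,T),\qquad I'':=\loc\,\partial S_0(k).$$
By lemma \ref{lem measure}, the map $\partial$ identifies $S_0(\A)/\pi S(\A)$ with $I$. Therefore
$$j(\pi)=[I:I''],\qquad i(\pi)=\#\big(\Sha(T)\cap\partial S_0(k)\big).$$
We have $K=\loc^{-1}(I)/\partial S_0(k)$, whence an exact sequence
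$$0\to\Sha(T)/\big(\Sha(T)\cap\partial S_0(k)\big)\to K\to I'/I''\to0.$$
So $K$ is finite, of order $[I':I'']\,\#\Sha(T)/i(\pi)$.

Let $E\subset H^1(k,\wh T)$ be the orthogonal of $I$. The Poitou--Tate sequence gives $[I:I']=\#H^1(k,\wh T)/\#E$. Substituting in (\ref{vS}), we obtain
\begin{equation}
\label{vK}
v(S)\,\#K=v(S_0)\,\#E.
\end{equation}

\smallskip
\emph{Finiteness.}
If $\Sha(A)$ is finite, then so is $\Sha(S)$, since $K$ is finite. Conversely, let $k'/k$ be an extension of finite degree $d$ splitting $S\lin$. By lemma \ref{lem Sha split} over $k'$, followed by corestriction, the image of $\Sha(S)\to\Sha(A)$ contains $d\,\Sha(A)$. The $d$-torsion of $\Sha(A)$ is finite. So if $\Sha(S)$ is finite, then so is $\Sha(A)$. From now on we suppose that both are finite.

\smallskip
\emph{The cokernel.}
Since $\wh T(k)=0$, the dual sequence $0\to S_0^*\to S^*\to\wh T[1]\to0$ gives an exact sequence
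$$0\to\HH^0(k,S_0^*)\to\HH^0(k,S^*)\to H^1(k,\wh T)\xrightarrow{\ e\ }\HH^1(k,S_0^*)\to\HH^1(k,S^*).$$
By lemma \ref{lem Pic}, we deduce that
\begin{equation}
\label{ker e}
\#\Ker(e)=\#\Pic(S)\tors/\#\Pic(S_0)\tors.
\end{equation}
Let $e_v$ be the analogue of $e$ over $k_v$. The group $\partial S_0(k_v)$ is the kernel of $H^1(k_v,T)\to H^1(k_v,S)$. Apply the first part of theorem \ref{theo HSz} to the morphism $T\to S$. It shows that the orthogonal of $\partial S_0(k_v)$ in the finite group $H^1(k_v,\wh T)$ is the image of $\HH^0(k_v,S^*)$, that is, $\Ker(e_v)$. Here we use, for $v$ archimedean, that $\HH^0(k_v,S^*)$ maps onto $\wh\HH^0(k_v,S^*)$.

It follows that $E=e^{-1}(\Sha^1(S_0^*))$, and therefore that
$$E/\Ker(e)\cong\Ker\big(\Sha^1(S_0^*)\to\Sha^1(S^*)\big).$$
By the second part of theorem \ref{theo HSz}, applied to $S\to S_0$, the right-hand side is dual to $Q$. Hence $\#E=\#\Ker(e)\,\#Q$.

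\smallskip
Finally, (\ref{vK}) and (\ref{ker e}) give
$$v(S)\,\#\Sha(S)=v(S)\,\#K\cdot\frac{\#\Sha(S_0)}{\#Q}=v(S_0)\,\#\Sha(S_0)\cdot\frac{\#\Pic(S)\tors}{\#\Pic(S_0)\tors}.$$
Since $S_0$ satisfies $(\mathrm F)$, so does $S$.
\end{proof}

\section{Tamagawa number of an extension by a linear group}

We now show that $(\mathrm F)$ passes through three kinds of extensions. For twisting in non-abelian cohomology, we refer to \cite{Ser}, section I.5.

\subsection{Case of a unipotent kernel}

\begin{prop}
\label{prop unip}
Let $G$ be an admissible connected group. Then $G':=G/G\uu$ is admissible. If $G'$ satisfies $(\mathrm F)$, then so does $G$.
\end{prop}

\begin{proof}
The first assertion follows from proposition \ref{prop discrete}.

The derived series of $G\uu$ consists of normal subgroups of $G$, and its quotients are vector groups. In characteristic zero, every form of a vector group is a vector group, and so has trivial $H^1$ and $H^2$. By d\'evissage and twisting, for every field $K\supset k$ the map $G(K)\to G'(K)$ is surjective and the map $H^1(K,G)\to H^1(K,G')$ is bijective.

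Thus $\Sha(G)\to\Sha(G')$ is bijective, and $i(\pi)=j(\pi)=1$. Proposition \ref{prop volume} gives $v(G)=v(G')$, and (\ref{sansuc}) gives $\Pic(G)=\Pic(G')$.
\end{proof}

\subsection{Case of a quasi-trivial torus}

\begin{prop}
\label{prop qt}
Let $1\to Z\to G\to G'\to1$ be a central extension of an admissible connected group $G'$ by a quasi-trivial torus $Z$. Then $G$ is admissible, the cokernel of $\wh G(k)\to\wh Z(k)$ has finite order $m$, and
$$v(G')=m\,v(G).$$
If $G$ satisfies $(\mathrm F)$, then so does $G'$.
\end{prop}

\begin{proof}
The group $G$ is admissible by proposition \ref{prop discrete}. Comparing (\ref{ranks}) for $G$ and for $G'$, we find
$$\rk\wh G(k)-\rk\wh{G'}(k)=\rk\wh{G\lin}(k)-\rk\wh{G'{}\lin}(k)=\rk\wh Z(k).$$
So $m$ is finite by (\ref{sansuc}). Since $\Pic(Z)=0$, the same sequence shows that $\Pic(G)$ is the quotient of $\Pic(G')$ by a subgroup of order $m$. Hence
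$$\#\Pic(G')\tors=m\,\#\Pic(G)\tors.$$

For every field $K\supset k$ we have $H^1(K,Z)=0$. So $G(K)\to G'(K)$ is surjective, and $H^1(K,G)$ is identified with the kernel of $H^1(K,G')\to H^2(K,Z)$. Moreover $H^2(k,Z)$ injects into $\prod_vH^2(k_v,Z)$. Therefore $\Sha(G)\to\Sha(G')$ is bijective.

It remains to compare the volumes. We have an exact sequence
$$0\to\Hom(\wh Z(k),\R)\to\Hom(\wh G(k),\R)\to\Hom(\wh{G'}(k),\R)\to0.$$
As $\wh G(k)/\wh{G'}(k)$ is torsion-free, $\Hom(\wh G(k),\Z)$ maps onto $\Hom(\wh{G'}(k),\Z)$. The kernel of this map contains $\Hom(\wh Z(k),\Z)$ with index $m$. Consequently
$$\nu_{\wh G(k)}/\nu_{\wh Z(k)}=m\,\nu_{\wh{G'}(k)}.$$
By lemma \ref{lem measure} and the surjectivity of $\theta_Z$, the sequence
$$1\to Z(\A)^1\to G(\A)^1\to G'(\A)^1\to1$$
is exact, and $\mu_G^1/\mu_Z^1=m^{-1}\mu^1_{G'}$. Since $G(k)$ maps onto $G'(k)$ and $\tau(Z)=1$, we get $v(G)=v(G')/m$. The last assertion follows from these three comparisons.
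\end{proof}

\subsection{Case of a simply connected kernel}
\label{s sc}

Let $G$ be a connected group with $G\lin$ reductive, and let $C$ be the identity component of its centre. By a theorem of Rosenlicht \cite{Ros}, we have $G=G\lin\,C$. So the centre of $G\lin$ is central in $G$, and
\begin{equation}
\label{decomp}
G=G\sss\,C.
\end{equation}
The group $C\cap G\lin$ is of multiplicative type, so $C$ is a semi-abelian variety.

\emph{In this section we suppose that $H:=G\sss$ is simply connected.} We have an exact sequence
$$1\to H\to G\xrightarrow{\ \pi\ }S\to1,$$
where $S$ is a semi-abelian variety. Put $k_\infty:=\prod_{v\mid\infty}k_v$ and
$$\kappa(G):=[\,S(k_\infty):\pi G(k_\infty)\,S(k)\,].$$
The subgroup $\pi G(k_\infty)$ is open, and the group of connected components of $S(k_\infty)$ is finite and killed by $2$. So $\kappa(G)$ is a power of $2$.

We shall use the theorem of Kneser, Harder and Chernousov (see \cite{PR}, theorems 6.4 and 6.6). For every semisimple simply connected $k$-group $H'$, it states that $H^1(k_v,H')=1$ for $v$ finite, and that the map
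\begin{equation}
\label{KHC}
H^1(k,H')\to\prod_{v\mid\infty}H^1(k_v,H')
\end{equation}
is bijective.

\begin{prop}
\label{prop Sha sc}
The map $\Sha(G)\to\Sha(S)$ is surjective, and each of its fibres has exactly $\kappa(G)$ elements.
\end{prop}

\begin{proof}
For a cocycle $x$ with values in $G(\ov k)$, let $G_x$ and $H_x$ be the corresponding twists by conjugation. We still have $G_x/H_x=S$. For every field $K\supset k$, twisting gives a bijection $H^1(K,G_x)\to H^1(K,G)$. It sends the neutral class to the class of $x$, and it lies above the translation by the class of $\pi(x)$ in $H^1(K,S)$.

\smallskip
\emph{The fibre above $0$.}
The kernel of $H^1(k,G)\to H^1(k,S)$ is the set of orbits of $S(k)$ on $H^1(k,H)$ (see \cite{Ser}, I.5.5). The action is compatible with localization. A class of $H^1(k,H)$ becomes trivial in every $H^1(k_v,G)$ if and only if its image under (\ref{KHC}) lies in the $S(k_\infty)$-orbit of the neutral class. This orbit is $S(k_\infty)/\pi G(k_\infty)$. Since (\ref{KHC}) is bijective, the fibre above $0$ has $\kappa(G)$ elements.

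\smallskip
\emph{The other non-empty fibres.}
Let $x$ represent an element of $\Sha(G)$. Twisting identifies $\Sha(G_x)$ with $\Sha(G)$, and the fibre of $\Sha(G_x)$ above $0$ with the fibre containing $x$. As $x$ is a coboundary over each $k_v$, the groups $G_x$ and $G$ are isomorphic over $k_v$, compatibly with their projections to $S$. So $\kappa(G_x)=\kappa(G)$, and the previous step applies.

\smallskip
\emph{Surjectivity.}
We adapt a classical argument of Kneser and Harder. Choose a maximal $k$-torus $T$ of $H$ which is anisotropic at one finite place (see \cite{PR}, theorem 6.21 and section 7.1). Then $H^2(k,T)$ injects into $\prod_vH^2(k_v,T)$ (see \cite{PR}, proposition 6.12). The commutative subgroup $TC$ is a maximal semi-abelian subvariety of $G$ in the sense of \cite{Dem}, section 4.1.1. By (\ref{decomp}), and because $T$ contains the centre of $H$, it fits into an exact sequence
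$$0\to T\to TC\to S\to0.$$

Let $\xi\in\Sha(S)$. Its image in $H^2(k,T)$ is locally trivial, hence zero. So $\xi$ lifts to $H^1(k,TC)$, and in particular to the class of a cocycle $x$ of $G$. For $v$ archimedean, the class of $x$ and the neutral class of $H^1(k_v,G)$ have the same image in $H^1(k_v,S)$. The neutral class therefore comes, by twisting, from some $y_v\in H^1(k_v,H_x)$. By (\ref{KHC}), there is a class $y\in H^1(k,H_x)$ with localizations $y_v$.

The image $x'\in H^1(k,G)$ of $y$ lifts $\xi$, and it is trivial at the archimedean places. At a finite place $v$, it comes from $H^1(k_v,H)=1$, because $\xi$ is trivial there. So $x'\in\Sha(G)$.
\end{proof}

\begin{cor}
\label{cor sc}
Suppose moreover that $G$ is admissible. Then $S$ is admissible, we have $v(G)=v(S)/\kappa(G)$, and $G$ satisfies $(\mathrm F)$.
\end{cor}

\begin{proof}
The group $S$ is admissible by proposition \ref{prop discrete}, so it satisfies $(\mathrm F)$ by theorem \ref{theo semiab}. Since $\Sha(H)=1$, we have $i(\pi)=1$. Since $\pi G(k_v)=S(k_v)$ for $v$ finite, we have $j(\pi)=\kappa(G)$. As $\tau(H)=1$, proposition \ref{prop volume} gives $v(G)=v(S)/\kappa(G)$.

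The groups $\wh H(k)$ and $\Pic(H)$ vanish, so $\Pic(G)=\Pic(S)$ by (\ref{sansuc}). Finally $\#\Sha(G)=\kappa(G)\,\#\Sha(S)$ by proposition \ref{prop Sha sc}. The factor $\kappa(G)$ cancels in the product $v(G)\,\#\Sha(G)$.
\end{proof}

\section{Tamagawa number of a connected algebraic group}

\subsection{The main theorem}

The last ingredient is the analogue of a $z$-extension for non-linear groups (compare \cite{BCTS}, proposition 3.1).

\begin{lem}
\label{lem z}
Let $G$ be a connected $k$-group with $G\lin$ reductive. There is a central extension $1\to Z\to\widetilde G\to G\to1$, where $Z$ is a quasi-trivial torus and $\widetilde G\sss$ is simply connected.
\end{lem}

\begin{proof}
By (\ref{decomp}), the homomorphism $G\ssc\times C\to G$ is surjective. Its kernel $M$ is finite and central. Write $\wh M$ as a quotient of a permutation module; this embeds $M$ into a quasi-trivial torus $Z$. Put
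$$\widetilde G:=(G\ssc\times C\times Z)/M,$$
where $M$ is embedded diagonally. The projection $\widetilde G\to G$ has kernel $Z$. Since $M$ injects into $Z$, the map $G\ssc\to\widetilde G$ is injective, and its image is $\widetilde G\sss$.
\end{proof}

\begin{theo}
\label{theo main}
Every admissible connected algebraic group $G$ over a number field satisfies $(\mathrm F)$. Bloch's conjecture holds for $G$ if and only if the Birch and Swinnerton-Dyer conjecture holds for $G\ab$.
\end{theo}

\begin{proof}
To prove $(\mathrm F)$, we may suppose $G\lin$ reductive, by proposition \ref{prop unip}. Let $\widetilde G$ be as in lemma \ref{lem z}. It is admissible by proposition \ref{prop discrete}, and it satisfies $(\mathrm F)$ by corollary \ref{cor sc}. So $G$ satisfies $(\mathrm F)$ by proposition \ref{prop qt}.

We now compare the two conjectures, with $A=G\ab$. The Artin function $L(\wh{G\lin},s)$ is meromorphic, with a pole of order $\rk\wh{G\lin}(k)$ at $s=1$. So $L(G,s)$ continues to $s=1$ if and only if $L(A,s)$ does, and then (\ref{ranks}) gives
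$$\mathrm{ord}_{s=1}L(G,s)+\rk\wh G(k)=\mathrm{ord}_{s=1}L(A,s)-\rk A(k).$$
Hence the two assertions on orders are equivalent. By $(\mathrm F)$, so are the two finiteness assertions. When these hold, $(\mathrm F)$ can be written
$$\tau(G)\cdot\frac{\#\Sha(G)}{\#\Pic(G)\tors}=\frac{P(A)\,\#\Sha(A)}{L^*(A,1)}.$$
Each of the two conjectural formulas says that one side of this equality is $1$.
\end{proof}

Every abelian variety is the abelian quotient of an admissible group, and the Birch and Swinnerton-Dyer conjecture is invariant under isogeny (Cassels and Tate, see \cite{Mil}, theorem I.7.3). This gives the following corollary.

\begin{cor}
Bloch's conjecture holds for all admissible connected $k$-groups if and only if the Birch and Swinnerton-Dyer conjecture holds for all abelian varieties over $k$. Its truth for a given admissible group $G$ depends only on the isogeny class of $G\ab$.
\end{cor}

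The Birch and Swinnerton-Dyer conjecture is also compatible with products. It is known for the elliptic curves over $\Q$ of analytic rank at most $1$ and conductor less than $5000$ (see \cite{CM} and \cite{LW}). We obtain for instance the following unconditional statement.

\begin{cor}
\label{cor known}
Let $G$ be an admissible connected $\Q$-group. Suppose that $G\ab$ is isogenous to a product of elliptic curves of analytic rank at most $1$ and conductor less than $5000$. Then Bloch's conjecture holds for $G$.
\end{cor}

The recent preprint \cite{OAI} announces the full Birch and Swinnerton-Dyer formula for all elliptic curves over $\Q$ of Selmer corank at most $1$. Granting that result, the bound on the conductor can be removed.

\subsection{Comparison with earlier results}

\subsubsection{Case where $G$ is linear}
Here $A=0$ and $P(A)=1$. Theorem \ref{theo main} is then the formula $\tau(G)=\#\Pic(G)/\#\Sha(G)$ of Ono, Sansuc, Kottwitz and Chernousov. We have used this formula for unipotent groups, tori and simply connected groups. The factor $\kappa$ of section \ref{s sc} equals $1$ in this case, because tori satisfy real approximation.

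\subsubsection{Case where $G$ is commutative}
When $G\lin$ is a split torus and $c_G$ is injective, we recover Bloch's theorem. Theorem \ref{theo semiab} extends it to arbitrary tori. This extension is what the compatibility of the Bloch--Kato conjecture with exact sequences (see \cite{FPR}) leads one to expect. The proof given here works directly with adelic volumes and Picard groups.

\subsection{Link with inner forms}

Let $G$ be an admissible connected group with $G\lin$ reductive. By (\ref{decomp}), the quotient of $G$ by its centre is the adjoint group of $G\ssc$. An \emph{inner form} of $G$ is a twist by a cocycle with values in this quotient. In particular, $G$ has an inner form $G^{\mathrm{qs}}$ whose semisimple part is quasi-split. Inner twisting does not change $G_0$, so all inner forms of $G$ are admissible. It does not change the $L$-function either.

\begin{theo}
\label{theo inner}
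Let $\widetilde G$ be the group constructed in lemma \ref{lem z}. Then
$$v(G^{\mathrm{qs}})=\kappa(\widetilde G)\,v(G).$$
In particular, $\kappa(\widetilde G)$ depends only on $G$, and the ratio of the volumes of two inner forms is a power of $2$. This ratio is $1$ if $k$ is totally imaginary.
\end{theo}

\begin{proof}
The adjoint group acts on $\widetilde G$ through the factor $G\ssc$. Twisting changes neither $Z$, nor $S=\widetilde G/G\ssc$, nor the integer $m$ of proposition \ref{prop qt}. By that proposition and corollary \ref{cor sc}, we have
$$v(G)=m\,v(S)/\kappa(\widetilde G),\qquad v(G^{\mathrm{qs}})=m\,v(S)/\kappa(\widetilde G^{\mathrm{qs}}).$$

A quasi-split simply connected group has a quasi-trivial maximal torus $T$. As in the proof of proposition \ref{prop Sha sc}, the group $\widetilde G^{\mathrm{qs}}$ contains an extension of $S$ by $T$. Since $H^1(k_v,T)=0$, the map $\widetilde G^{\mathrm{qs}}(k_v)\to S(k_v)$ is surjective for every $v$. So $\kappa(\widetilde G^{\mathrm{qs}})=1$.

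If $k$ is totally imaginary, then $S(k_\infty)$ is connected, and $\kappa(\widetilde G)=1$ as well.
\end{proof}

\noindent\textbf{Example.}
We use a construction from \cite{BCTS}, section 3. Consider the elliptic curves over $\Q$
$$E:\ y^2=x(x^2+4x+1),\qquad E':\ y^2=x(x-2)(x-6),$$
and the standard isogeny $E'\to E$, with kernel $\mu_2$. For a field $K\supset\Q$, the coboundary $\alpha:E(K)\to K^*/K^{*2}$ sends $(x,y)$ to $x$ if $x\neq0$, and $(0,0)$ to $1$. Let $\alpha'$ be the analogous map for $E'$.

Descent by $2$-isogeny (see \cite{ST}, chapter III) shows that $\alpha(E(\Q))\subset\{\pm1\}$. The value $-1$ would give an integral solution of
$$w^2=-s^4+4s^2t^2-t^4$$
with $s$ and $t$ coprime. This is impossible, as the right-hand side is congruent to $2$ modulo $3$. So $\alpha(E(\Q))=1$. Since $x\geq0$ on $E'(\R)$, we also have $\alpha'(E'(\Q))\subset\{1,2,3,6\}$. The formula
$$2^{\rk E(\Q)}=\tfrac14\,\#\alpha(E(\Q))\,\#\alpha'(E'(\Q))$$
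then shows that $E(\Q)$ is finite.

For a quaternion algebra $D$ over $\Q$, put
$$G_D:=(\mathrm{SL}_1(D)\times E')/\mu_2.$$
This is an extension of $E$ by $\mathrm{SL}_1(D)$, and it is admissible. All the groups $G_D$ are inner forms of one another. A point $p\in E(\R)$ lifts to $G_D(\R)$ if and only if $\alpha(p)$ is a reduced norm from $D\otimes\R$. The map $\alpha$ is trivial on $E(\Q)$, and it is negative at the real point $(-1,\sqrt2)$. So $\kappa(G_D)=2$ if $D$ is definite, and $\kappa(G_D)=1$ otherwise.

The function $L(E,s)$ is entire by modularity, so the Tamagawa numbers are defined. For $D$ definite, corollary \ref{cor sc} gives
$$\tau(G_{M_2(\Q)})=2\,\tau(G_D).$$
Taking powers of these groups, we see that every power of $2$ is the ratio of the Tamagawa numbers of two inner forms.

\end{document}
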